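\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\mathfrak{n}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dimv}{\underline{\dim}}

\begin{document}
\title{The unipotent Deligne-Simpson problem over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the Deligne-Simpson problem for a collection of unipotent conjugacy classes has an
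irreducible solution in complex matrices, then it has one in $\SL_n(\Z)$. In fact there is a polynomial
family of such solutions, and the Zariski closure of the set of integer solutions has at least half the
dimension of the moduli space. The proof uses $\Z/2$-graded modules for preprojective algebras.
\end{abstract}
\maketitle

\section{Introduction}
Consider unipotent conjugacy classes $C_1,\dots,C_k$ in $\GL_n(\C)$, with $n\ge 2$.
The Deligne-Simpson problem \cite{Sim} asks whether the equation
\[
A_1A_2\cdots A_k=1 \qquad (A_i\in C_i)
\]
has a solution which is \emph{irreducible}, that is, with no common invariant subspace in $\C^n$ other than $0$ and $\C^n$.
Call the classes \emph{exceptional} if, after reordering them and discarding identity classes, there is a sequence
\[
(w_1,\dots,w_k) = (2,2,2,2),\ (3,3,3),\ (4,4,2)\ \text{or}\ (6,3,2)
\]
such that $n=Nw_1$ with $N\ge 2$, and all Jordan blocks of $C_i$ have size $w_i$,
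apart possibly from one pair of blocks of sizes $w_1+1$ and $w_1-1$ in $C_1$.
Then there is an irreducible solution if and only if
\[
\tag{$*$}
\text{$\sum_{i=1}^k \rank(A_i-1)\ge 2n$ and the classes are not exceptional.}
\]
Sufficiency is due to Kostov \cite{Kos} in nearly all cases, and to Crawley-Boevey and Shaw \cite{CBS} in general.
Necessity is contained in the theorem of Crawley-Boevey and Hubery \cite{CBH} and Shu \cite{Shu}.
The proof in \cite{CBH} relies on the description in \cite{CBcw} of connections on weighted projective lines
by deformed preprojective algebras.
When $(*)$ holds, the irreducible solutions up to conjugacy form a variety of dimension
\[
2p = \sum_{i=1}^k \dim C_i - 2n^2+2 > 0.
\]

Since the classes are defined over $\Q$, one would like to know whether the matrices can be taken to have integer entries.
The integrality theorem of Esnault and Groechenig \cite{EG} does not apply, as the solutions are never rigid.
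De Jong and Esnault \cite{dJE} obtain $\ell$-adic integrality without assuming rigidity.
The closest results are those of Coccia and Litt \cite{CL} in rank two, and of OpenAI \cite{OAI} in any rank,
which show that solutions over the ring of integers of a suitable number field are Zariski dense.
The construction in \cite{OAI} needs infinitely many units, and its field contains $\sqrt2$
and roots of unity of order greater than $n^2$. It gives no solutions over $\Z$.
The distinction matters, for Ghosh and Sarnak \cite{GS} found relative character varieties in rank two
which have points over every $\Z_\ell$, but none over $\Z$.

In this article we solve the problem over $\Z$. We show in Theorem~\ref{t:main} that
\emph{there is an irreducible solution with $A_i\in C_i\cap\SL_n(\Z)$ if and only if $(*)$ holds}.
In this case there are matrices
\[
A_i(t)\in\SL_n(\Z[t]), \qquad A_i(0)=1,
\]
which give an irreducible solution for every nonzero integer $t$, so there are solutions in every congruence subgroup.
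Moreover, the Zariski closure of the set of integer solutions in the moduli space has dimension at least $p$.
We do not know whether this set is always dense, and we do not treat other eigenvalues.
As in \cite{OAI}, the Jordan forms and irreducibility are required in characteristic zero, and not modulo each prime.

In the first part of the article we give a polynomial substitute for the monodromy map.
It turns rational nilpotent matrices with sum zero into integer unipotent matrices with product one,
provided that they are off-diagonal for a suitable decomposition of the underlying parabolic bundle.
In the second part we use preprojective algebras to show that such matrices exist whenever $(*)$ holds,
first over $\C$ and then over $\Q$.

\section{From sums to products}
By an \emph{additive solution} we mean a tuple of matrices $B_i$ with $1+B_i\in C_i$ and $B_1+\dots+B_k=0$.
It determines flags of subspaces $F_{is}=\Ima B_i^s$ ($s\ge0$).
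We say that an additive solution over $\Q$ is \emph{split} if there is a decomposition $\Q^n=V_1\oplus\dots\oplus V_r$ such that
\begin{enumerate}
\item each $F_{is}$ is the direct sum of its intersections with the $V_j$,
\item the diagonal blocks of each $B_i$ are zero, and
\item if $|j-l|\ge 2$, then no nonzero linear map $V_j\to V_l$ sends $F_{is}\cap V_j$ into $F_{is}$ for all $i,s$.
\end{enumerate}
The last condition is vacuous if $r=2$.

\begin{pro}
\label{p:integrate}
If $(B_i)$ is a split irreducible additive solution over $\Q$, then there are a positive integer $d$ and matrices
$A_i(t)\in\SL_n(\Z[t])$ with
\[
A_1(t)\cdots A_k(t)=1, \qquad A_i(t)\equiv 1+dtB_i \pmod{t^2},
\]
which form an irreducible solution with $A_i(t)\in C_i$ for every nonzero integer $t$.
\end{pro}

The idea is to compose two triangular solutions which preserve the same flags.
Compositions of this kind occur in the theory of Poisson groupoids, see for example \cite{Alv}.

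\begin{proof}
Let $\nn_i$ be the space of rational matrices sending $F_{i,s-1}$ into $F_{is}$ for all $s$.
It is closed under multiplication, and by (1) it contains all blocks of each of its elements.
We say that the $(j,l)$ block has \emph{height} $l-j$.
The annihilator of $\sum_i\nn_i$ under the trace form consists of the matrices preserving all of the flags.
Thus by (3) every block of height $m$ with $|m|\ge2$ belongs to $\sum_i\nn_i$.

By (2) we can write $B_i=B_i^+-B_i^-$, where $B_i^+\in\nn_i$ has blocks of positive height, and $B_i^-\in\nn_i$
has blocks of negative height. Clearly $\sum_i B_i^\pm=0$. We construct block upper unitriangular matrices
\[
P_i\in 1+tB_i^++t^2\nn_i[t] \quad\text{with}\quad P_1\cdots P_k=1.
\]
Begin with $P_i=1+tB_i^+$. Then $P_1\cdots P_k-1$ is divisible by $t^2$, and its blocks have height at least $m=2$.
Whenever this holds for some $m\ge2$, write the part of height $m$ as $\sum_i y_i$, with $y_i\in t^2\nn_i[t]$ of height $m$,
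and replace $P_i$ by $P_i-y_i$. It then holds for $m+1$, so the process ends with $P_1\cdots P_k=1$.
In the same way there are $R_i\in 1+tB_i^-+t^2\nn_i[t]$ with $R_1\cdots R_k=1$.

Let $Y_i=R_1\cdots R_i\in\SL_n(\Q[t])$, so that $Y_0=Y_k=1$, and define
\[
A_i(t) = Y_{i-1}P_iY_i^{-1} = Y_{i-1}(P_iR_i^{-1})Y_{i-1}^{-1}.
\]
The first expression shows that the product of the $A_i(t)$ is $1$.
The second shows that $A_i(t)\equiv 1+tB_i$ modulo $t^2$, and that $A_i(t)$ is conjugate to an element of $1+\nn_i[t]$, so
\[
\rank (A_i(t)-1)^s \le \dim F_{is} = \rank B_i^s.
\]
The matrices $(A_i(t)-1)/t$ are polynomial in $t$, with value $B_i$ at $t=0$.
Thus for all but finitely many $t\in\C$ these inequalities are equalities and the tuple is irreducible.
Finally replace $t$ by $dt$, where $d$ clears all denominators and exceeds the absolute values of the excluded $t$.
\end{proof}

\section{Graded modules for preprojective algebras}
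Let $Q$ be the star-shaped quiver with central vertex $*$, vertices $[i,s]$ ($1\le i\le k$, $s\ge1$),
and arrows $a_{is}:[i,s]\to[i,s-1]$, where $[i,0]=*$.
It is convenient to let the arms be infinite, but all modules are finite-dimensional and all vectors have finite support.
A module for the preprojective algebra $\Pi$ is a representation of $Q$ together with maps $b_{is}$ in the reverse direction, satisfying
\[
\sum_i a_{i1}b_{i1}=0, \qquad b_{is}a_{is}=a_{i,s+1}b_{i,s+1}.
\]
We write $\eps_v$ for the coordinate vectors, $S_v$ for the corresponding simple modules,
$q$ for the Tits form of $Q$, and $(-,-)$ for the symmetric bilinear form with $(\alpha,\alpha)=2q(\alpha)$.
A set of vertices is \emph{Dynkin} if $q$ is positive definite on the vectors supported on it.

Let $F$ be the set of nonzero integer vectors $\alpha$ with $(\alpha,\eps_v)\le0$ for all $v$.
The conditions on the $i$th arm say that the $\alpha_{is}$ are the ranks of the powers of a nilpotent matrix of size $\alpha_*$.
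This matrix has $-(\alpha,\eps_{is})$ Jordan blocks of size $s$.
The condition at the centre is $\sum_i\alpha_{i1}\ge2\alpha_*$.

The letter $\delta$ always denotes the minimal positive imaginary root of an extended Dynkin subquiver of $Q$.
On the $i$th arm it has $h_i$ Jordan blocks, all of the same size $w_i$, with $w_i=1$ if the arm is not used.
Thus for any $\alpha$ we have
\begin{equation}
\label{e:delta}
(\alpha,\delta)=-\sum_i h_i\,\alpha_{i,w_i}.
\end{equation}
If $h_i=1$, then $[i,w_i-1]$ is an extending vertex, and we write $\infty$ for a vertex of the form $[i,w_i]$ with $h_i=1$.
Define
\[
\Sigma=\{\alpha\in F \mid \text{$(\beta,\alpha-\beta)\le-2$ whenever $0<\beta<\alpha$}\}.
\]
We use the following results of Crawley-Boevey, see \cite[Theorems 1.2, 5.6 and 8.1]{CBmm} and \cite[\S\S3, 5]{CBadd}.

\begin{thm}[Crawley-Boevey]
\label{t:cb}
Over an algebraically closed field, the dimension vectors of the simple $\Pi$-modules are the $\eps_v$ and the elements of $\Sigma$.
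The elements of $F\setminus\Sigma$ are the vectors $N\delta$ and $N\delta+\eps_\infty$ with $N\ge2$.
A module with dimension vector $\alpha\in F$ is simple if and only if the $a_{is}$ are injective, the $b_{is}$ are surjective,
and the matrices $B_i=a_{i1}b_{i1}$ form an irreducible tuple. In this case $\Ima B_i^s=\Ima(a_{i1}\cdots a_{is})$, of dimension $\alpha_{is}$.
\end{thm}

Thus condition $(*)$ says that the vector with $\alpha_{is}=\rank(A_i-1)^s$ is in $\Sigma$. For this vector $p=1-q(\alpha)$.

Given a module $V$ and a scalar $c\ne0$, we write $cV$ for the module obtained by multiplying all $b_{is}$ by $c$.
If $V$ is simple with dimension vector in $\Sigma$, then some word of positive length in the $B_i$ has nonzero trace, by Burnside's theorem.
Thus $cV\cong V$ for only finitely many $c$.

By a \emph{graded module} we mean a module with decompositions $V_v=V_v^0\oplus V_v^1$, indexed by $\Z/2$,
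for which the $a_{is}$ are even and the $b_{is}$ are odd. It has a graded dimension vector $\alpha=(\alpha_v^c)$,
and we use the same letter for the underlying vector, with $\alpha_v=\alpha_v^0+\alpha_v^1$.
We write $\Rep(\alpha)$ for the variety of graded modules of dimension vector $\alpha$, and a bar denotes reversal of parity.

We call a nonzero graded module \emph{gr-simple} if it has no proper nonzero graded submodule, and we keep the word
\emph{simple} for the ungraded notion. By Clifford's theorem a gr-simple module is semisimple,
so it is simple if it has no nonzero odd endomorphism.

For modules $U,V$ there is a complex
\[
\bigoplus_v\Hom(U_v,V_v)\to\bigoplus_{x:v\to v'}\Hom(U_v,V_{v'})\to\bigoplus_v\Hom(U_v,V_v),
\]
where $x$ runs through the $a_{is}$ and $b_{is}$. Its cohomology groups are $\Hom(U,V)$, $\Ext^1(U,V)$ and $\Hom(V,U)^*$,
see \cite[Lemma 1]{CBexc}. When $U=V$ the second map is the derivative of the defining relations.

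If $U$ and $V$ are graded, the complex has a direct summand consisting of the even maps in the first term, the maps with
the same parity as $x$ in the second, and the odd maps in the third. We denote the cohomology of this summand by $H^j(U,V)$.
There are long exact sequences in both variables, $H^1(U,V)$ classifies graded extensions, and
\emph{$H^2(U,V)$ is dual to the space of odd homomorphisms $V\to U$}.
In particular, if $V$ has no nonzero odd endomorphism, then $\Rep(\alpha)$ is smooth at $V$, with tangent space the $1$-cocycles.

If $U,V$ have graded dimension vectors $\beta,\gamma$, then $\dim H^1-\dim H^0-\dim H^2$ is equal to
\[
e(\beta,\gamma)=\sum_{i}\sum_{s\ge1}\sum_{c\in\Z/2}\bigl(\beta_{is}^c\gamma_{i,s-1}^c+\beta_{i,s-1}^c\gamma_{is}^{c+1}\bigr)-\sum_v\beta_v\gamma_v.
\]
This form satisfies
\[
e(\beta,\beta)=-q(\beta), \qquad e(\beta,\gamma)=e(\bar\gamma,\beta)=e(\bar\beta,\bar\gamma).
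\]
We say that $\alpha\ge0$ is \emph{dominant} if all of the numbers
\begin{equation}
\label{e:dominant}
e(\alpha,\eps_*^c)=\sum_i\alpha_{i1}^c-\alpha_*, \qquad
e(\alpha,\eps_{is}^c)=\alpha_{i,s+1}^c+\alpha_{i,s-1}^{c+1}-\alpha_{is}
\end{equation}
are non-negative. Then $e(\alpha,\rho)\ge0$ and $e(\rho,\alpha)\ge0$ for all $\rho\ge0$.
A gr-simple module of dimension greater than one has no nonzero maps to or from any $S_v$, so its dimension vector $\alpha$ is dominant,
and hence $q(\alpha)\le0$. Thus a gr-simple module with Dynkin support is one-dimensional.

The next result is a graded variation on Nakajima's use of dominance to produce regular points of quiver varieties \cite[\S10]{Nak}.

\begin{pro}
\label{p:grow}
Let $D$ be a Dynkin set of vertices. Let $T_1,\dots,T_N$ be simple graded modules,
pairwise non-isomorphic as ungraded modules, and none supported on $D$.
Let $\alpha$ be dominant, with $\alpha-\sum_j\dimv T_j$ non-negative and supported on $D$.

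\textup{(i)} There is $X\in\Rep(\alpha)$ with $X/\rad X\cong T_1\oplus\dots\oplus T_N$.

\textup{(ii)} Suppose that some irreducible component of $\Rep(\alpha)$ through $X$ contains no simple module.
Then $X$ has graded submodules $X_1\subseteq X_2$ such that $X_1$ and $X/X_2$ each have some $T_j$ as a composition factor,
their dimension vectors $\rho$ and $\rho'$ are dimension vectors of simple modules, and
\[
e(\rho,\alpha-\rho)\le0, \qquad e(\alpha-\rho',\rho')\le0.
\]
\end{pro}

\begin{proof}
(i) Among graded modules with the given top and with dimension vector $\gamma\le\alpha$, choose $X$ with $\gamma$ maximal.
If $\gamma\neq\alpha$, then since $\alpha-\gamma$ is supported on $D$ we have
\[
e(\gamma,\alpha-\gamma)=e(\alpha,\alpha-\gamma)+q(\alpha-\gamma)>0.
\]
Thus $e(\gamma,\eps_v^c)>0$ for some $\eps_v^c\le\alpha-\gamma$, so there is a non-split graded extension $0\to S_v^c\to X'\to X\to0$.
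It is also non-split as an ungraded extension, so $X'$ has the same top as $X$, contrary to maximality.

(ii) Let $Z$ be the component. Stratify the variety of pairs consisting of $V\in Z$ and a graded submodule $U\subseteq V$
into smooth pieces, and apply generic smoothness. This gives a dense open subset of $Z$ over which every
tangent vector to $Z$ lifts to a first order deformation of $U$, for every $U$.
Choose a curve in $Z$ through $X$ which meets this open subset, and let $V$ be its geometric generic point.
It is not simple. After passing to a finite cover of the curve, any flag of graded submodules of $V$ specializes to a flag in $X$.
In this way the gr-simple factors of $X$, which are the $T_j$ and various $S_v^c$ with $v\in D$, are shared out among those of $V$.

Call a gr-simple factor $Y$ of $V$ \emph{large} if its specialization involves some $T_j$.
The other factors are supported on $D$, so they are one-dimensional.
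If $Y$ is large, then $\bar Y$ is not a factor of $V$, since $\bar T_j$ is not a factor of $X$.
In particular $Y\not\cong\bar Y$. Thus no gr-simple factor of $V$ has a nonzero odd endomorphism.
It follows that they are all simple, and that $V$ is not gr-simple.

Every gr-simple quotient of $V$ specializes to a quotient of $X$, so is large.
Thus for any graded submodule $U$ there is no nonzero odd homomorphism $V\to V/U$, that is, $H^2(V/U,V)=0$.
Taking $U=0$, we see that every $1$-cocycle is tangent to $Z$ at $V$. By the choice of $V$, the natural map
\begin{equation}
\label{e:zero}
H^1(V,V)\to H^1(U,V/U)
\end{equation}
is therefore zero for all $U$.

Suppose that $U$ is gr-simple, with dimension vector $\rho$. The maps
\[
H^1(V,V)\to H^1(U,V)\to H^1(U,V/U)
\]
are onto, since $H^2(V/U,V)=H^2(U,U)=0$. Thus $H^1(U,V/U)=0$, so $e(\rho,\alpha-\rho)\le0$.
Now $e(\eps_v^c,\alpha-\eps_v^c)=e(\eps_v^c,\alpha)+1>0$, so $U$ is large.

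Let $K$ be a maximal graded submodule containing $U$, and let $\rho'=\dimv V/K$.
We have just seen that all gr-simple submodules of $V$ are large, so there is no nonzero odd homomorphism $K\to V$.
Thus $H^2(V,K)=H^2(V/K,V/K)=0$, and the maps
\[
H^1(V,V)\to H^1(V,V/K)\to H^1(K,V/K)
\]
are onto. By \eqref{e:zero} for $K$ we get $e(\alpha-\rho',\rho')\le0$.
Take $X_1$ and $X_2$ to be the specializations of $U$ and $K$.
\end{proof}

The conclusion of (ii) is impossible if $N=1$, so we obtain the following.

\begin{cor}
\label{c:grow}
If $N=1$ in Proposition~\ref{p:grow}, then $\Rep(\alpha)$ contains a simple module.
\end{cor}

\section{Existence of simple graded modules}
Given signs $\sigma=(\sigma_1,\dots,\sigma_k)\in\{\pm1\}^k$ and a vector $\alpha\ge0$, we define a graded vector $\alpha^\sigma$
by dividing each $\alpha_v$ as evenly as possible, with
\[
\alpha_{is}^0-\alpha_{is}^1=
\begin{cases}
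0 & (\text{$\alpha_{is}$ even})\\
(\sigma_i)^s & (\text{$\alpha_{is}$ odd})
\end{cases}
\]
for $s\ge0$. Clearly $\beta\le\alpha$ implies $\beta^\sigma\le\alpha^\sigma$.
If $\alpha\in F$, then by \eqref{e:dominant} the integer $e(\alpha^\sigma,\eps_{is}^c)$ is at least
$-\frac12(\alpha,\eps_{is})-\frac12$, so it is non-negative.
Thus dominance only needs to be checked at the centre. This has two consequences.
\begin{itemize}
\item[(D1)] If $\beta\le\alpha$ are in $F$, with $\beta_*=\alpha_*$, and $\beta^\sigma$ is dominant, then so is $\alpha^\sigma$.
\item[(D2)] If $\alpha\in F$ and $\sum_i\alpha_{i1}=2\alpha_*$, then $\alpha^\sigma$ is dominant if and only if
$\sum\sigma_i=0$, where the sum is over the arms with $\alpha_{i1}$ odd.
\end{itemize}
We call these the \emph{odd arms} for $\alpha$. In the situation of (D2) there are an even number of them.

\begin{lem}
\label{l:delta}
If $\delta^\sigma$ is dominant, then $\Rep(\delta^\sigma)$ contains infinitely many non-isomorphic simple modules.
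\end{lem}

\begin{proof}
Apply Corollary~\ref{c:grow} with $T_1=S_v^c$, where $v$ is an extending vertex, and with $D$ the rest of the support of $\delta$.
This gives a simple module $W$, and we take the modules $cW$.
\end{proof}

\begin{lem}
\label{l:affine}
Let $\alpha\in F$ and $N\ge2$. Suppose that $\alpha-N\delta$ is non-negative with Dynkin support, and that $\alpha^\sigma$ and
$\delta^\sigma$ are dominant. Suppose that the only nonzero numbers among the $\alpha_{i,w_i}$ are as in one of the following cases.
\begin{itemize}
\item[(a)] $\alpha_{i,w_i}=1$ for one arm, with $h_i\ge2$.
\item[(b)] $\alpha_{i,w_i}=2$ for one arm, with $h_i=1$.
\item[(c)] $\alpha_{i,w_i}=\alpha_{j,w_j}=1$ for two arms, with $h_i=h_j=1$ and $\sigma_i=-\sigma_j$.
\end{itemize}
Then $\Rep(\alpha^\sigma)$ contains a simple module.
\end{lem}

\begin{proof}
Let $\tau$ be $\delta^\sigma$ or its parity reverse. If $v$ is in the support of $\delta$, then the two numbers $e(\tau,\eps_v^c)$
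are non-negative with sum $-(\delta,\eps_v)=0$, so both vanish. Thus
\[
e(\tau,\alpha^\sigma)=\sum_i\sum_c\tau_{i,w_i-1}^{c+1}\,\alpha_{i,w_i}^c.
\]
This is positive. In case (a) both parities occur in $\tau$ at $[i,w_i-1]$, and in case (b) both occur in $\alpha^\sigma$ at $[i,w_i]$.
In case (c) we have $w_i=w_j$, and exactly one of $w_i-1$ and $w_i$ is odd, so exactly one of the two arms contributes.
Since $e(\tau,\tau)=0$ and $e(\alpha^\sigma,\tau)=e(\bar\tau,\alpha^\sigma)$, it follows that
\begin{equation}
\label{e:positive}
e(\tau,\alpha^\sigma-\tau)>0, \qquad e(\alpha^\sigma-\tau,\tau)>0.
\end{equation}

Choose non-isomorphic simple modules $T_1,\dots,T_N$ whose dimension vectors are alternately $\delta^\sigma$ and its reverse.
These add up to $(N\delta)^\sigma$, so Proposition~\ref{p:grow} applies.
If there is no simple module, we obtain $\rho,\rho'\in\Sigma$ with $\rho,\rho'\ge\delta$ and $\rho+\rho'\le\alpha$.
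If $\rho\neq\delta$, then $(\rho,\delta)=(\rho-\delta,\delta)\le-2$, and similarly for $\rho'$.
By \eqref{e:delta} and the hypothesis, this cannot hold for both.
Thus one of $\rho,\rho'$ is the graded dimension vector of some $T_j$, and this contradicts \eqref{e:positive}.
\end{proof}

By a \emph{pairing} we mean a set of disjoint pairs of arms. We say that $\sigma$ is \emph{admissible} for a pairing
if it takes opposite values on the members of each pair.

\begin{thm}
\label{t:graded}
For any $\alpha\in\Sigma$ there is a pairing such that $\Rep(\alpha^\sigma)$ contains a simple module for all admissible $\sigma$.
\end{thm}

\begin{proof}
We use induction on $\sum_v\alpha_v$. If $\alpha=\delta$, pair off the odd arms and use (D2) and Lemma~\ref{l:delta}.
Thus suppose that $\alpha$ is not of this form.

Call $\beta\in F$ \emph{reduced} if $\sum_i\beta_{i1}=2\beta_*$ and on each arm the sizes of the Jordan blocks differ by at most one, that is,
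\[
\beta_{is}=\max\{0,\beta_*-s(\beta_*-\beta_{i1})\}.
\]
As in Kostov's work \cite{Kos}, we first pass to this case.

\emph{First suppose that $\alpha$ is not reduced.}
Choose integers $0\le\beta_{i1}\le\alpha_{i1}$ with sum $2\alpha_*$, and let $\beta$ be the corresponding reduced vector with $\beta_*=\alpha_*$.
Since $\alpha_{is}$ is a convex function of $s$, we have $\beta<\alpha$. The difference vanishes at the centre, so has Dynkin support.
If $\beta\in\Sigma$, then a pairing which works for $\beta$ also works for $\alpha$, by (D1) and Corollary~\ref{c:grow}.

Otherwise $\beta=N\delta$ with $N\ge2$, since $N\delta+\eps_\infty$ is not reduced.
As $\alpha\in\Sigma$, equation \eqref{e:delta} gives $\sum_ih_i\alpha_{i,w_i}\ge2$.
On each arm one can pass from the Jordan form for $N\delta$ to that for $\alpha$ by moving one box at a time, going up in the dominance order,
and each move increases each rank by at most one. Thus there is $\gamma\in F$ with $N\delta\le\gamma\le\alpha$
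whose components $\gamma_{i,w_i}$ are as in (a), (b) or (c) of Lemma~\ref{l:affine}.
Choose a pairing which pairs off the odd arms for $\delta$, and which contains $\{i,j\}$ in case (c).
This is possible since then $\delta_{i1}=\delta_{j1}$.
For admissible $\sigma$, the vectors $\delta^\sigma$, $(N\delta)^\sigma$, $\gamma^\sigma$ and $\alpha^\sigma$ are dominant by (D2) and (D1).
Now apply Lemma~\ref{l:affine} to $\gamma$, and then Corollary~\ref{c:grow} to $\alpha$.

\emph{Second, suppose that $\alpha$ is reduced.}
Let $u_i$ be the size of the smallest Jordan block on the $i$th arm, and let $D$ consist of the vertices $[i,s]$ with $0\le s<u_i$.
Then $(\alpha,\eps_v)=0$ for $v\in D$. The set $D$ is Dynkin, for otherwise $(\alpha,\delta)=0$ for some $\delta$.
By \eqref{e:delta} the support of $\alpha$ would then lie in that of $\delta$, so $\alpha$ would be a multiple of $\delta$, which is not the case.

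Let $\theta$ be the highest root of $D$. It is the smallest nonzero integer vector supported on $D$ with $(\theta,\eps_v)\ge0$ for all $v\in D$.
The restriction of $\alpha$ to $D$ has this property, so $\theta\le\alpha$.

We claim that $\beta=\alpha-\theta$ is in $F$. It is nonzero since $q(\alpha)\le0$, and the only inequalities to check are at the vertices $v=[i,u_i]$.
Put $m=-(\alpha,\eps_v)\ge1$ and $l=\theta_{i,u_i-1}$, so that we need $m\ge l$.
If $\alpha_v=0$, then $m=\alpha_{i,u_i-1}\ge l$. Otherwise $\gamma=\theta+\eps_v\le\alpha$.
We cannot have $\gamma=\alpha$, for then $0=(\alpha,\theta)=2-l$ and $m=l-2=0$. Thus
\[
2l-4-m=(\gamma,\alpha-\gamma)\le-2,
\]
so $m\ge\max\{1,2l-2\}\ge l$, proving the claim.

Next we show that if $\beta\notin\Sigma$, then $\alpha$ is as in case (b) of Lemma~\ref{l:affine}.
Here $\beta$ is $N\delta$ or $N\delta+\eps_\infty$ with $N\ge2$, and $(\theta,\eps_v)=-(\beta,\eps_v)$ for $v\in D$.
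This number is zero at the centre, so $D\neq\{*\}$, and hence it is $0$ or $1$ for all $v\in D$.
Let $J$ be the set of vertices in $D$ where it is $1$. In type $A$ this consists of the two end vertices, in type $E$ of one end vertex,
and in type $D$ of the neighbour of the end vertex on a longest arm.

Since $(N\delta,\eps_v)$ is divisible by $N$ and $J$ is not empty, we must have $\beta=N\delta+\eps_\infty$, say with $\infty=[1,w_1]$.
Moreover $J$ consists of vertices $[1,s]$ with $s\ge w_1-1$, and $D$ does not contain $[i,w_i]$ for $i\ne1$.
Thus $D$ is not of type $A$, and as $(\beta,\eps_{1,w_1-1})=-1$, we have $J=\{[1,w_1-1]\}$.
If $\infty\notin D$, then $(\alpha-\delta,\delta)=-1$ by \eqref{e:delta}, contrary to $\alpha\in\Sigma$.
Thus $\infty\in D$, so $D$ is of type $D$, with $\infty$ an end vertex, and $\theta_\infty=1$.
It follows that $\alpha_\infty=2$, that $\alpha_{i,w_i}=0$ for $i\neq1$, and that $\alpha-N\delta=\theta+\eps_\infty$ is supported on $D$, as required.

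It remains to choose the signs. If $\beta\in\Sigma$, let $P$ be a pairing which works for $\beta$.
Otherwise let $P$ pair off the odd arms for $\delta$.
Define $P'$ by keeping those pairs in $P$ for which both arms are odd for $\alpha$,
and pairing off the remaining odd arms for $\alpha$ in any way.
If $\sigma$ is admissible for $P'$, then $\alpha^\sigma$ is dominant by (D2).
Since $\alpha$ is reduced, if $\alpha_{i1}$ is even, then so is $\alpha_{is}$ for all odd $s$, and $\alpha^\sigma$ does not depend on $\sigma_i$.
By changing such signs we may assume that $\sigma$ is also admissible for $P$.
Now $\Rep(\alpha^\sigma)$ contains a simple module, by Corollary~\ref{c:grow} if $\beta\in\Sigma$, and by Lemma~\ref{l:affine} otherwise.
\end{proof}

\section{Rational points}
For a graded module the matrices $B_i=a_{i1}b_{i1}$ are odd, so a rational point of $\Rep(\alpha)$ which is simple over $\C$ gives a split additive solution
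with $r=2$. To find such points we use \emph{$\Z$-graded modules}, in which the $a_{is}$ have degree $0$ and the $b_{is}$ have degree $1$.
The first lemma adapts an argument of Lusztig \cite[\S12]{Lus}.

\begin{lem}
\label{l:zgraded}
The rational points are Zariski dense in the variety of $\Z$-graded modules of any given dimension vector.
\end{lem}

\begin{proof}
We use induction on the dimension. A nonzero $\Z$-graded module $V$ is nilpotent, so for some vertex $v$ the map
$\pi:\bigoplus_uV_u\to V_v$ given by the incoming arrows is not onto. Here $u$ runs through the neighbours of $v$.
Fix $v$ and a proper graded subspace $V'_v\subset V_v$, together with a graded complement, both defined over $\Q$.

A module with $\Ima\pi=V'_v$ is given by a smaller module, with $V'_v$ in place of $V_v$ and with $\pi$ onto, together with the
values of the outgoing arrows on the complement. The only condition on these values is the relation at $v$, which says that, up to signs,
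they lie in the kernel of $\pi$. Thus such modules form a vector bundle, defined over $\Q$, over an open subset of a smaller
variety of $\Z$-graded modules. By induction they have a dense set of rational points. The same then holds for the union of their
translates under the base change group, and finitely many such unions cover the variety.
\end{proof}

Let $V\in\Rep(\alpha)$. By a \emph{lifting} of its grading we mean decompositions $V_v=\bigoplus_{j\in\Z}V_v(j)$,
with $V(j)$ of parity $j$, such that
\[
a_{is}V(j)\subseteq\bigoplus_{l\le j}V(l), \qquad b_{is}V(j)\subseteq\bigoplus_{l\le j+1}V(l).
\]
The collection of maps $x=(a_{is},b_{is})$ can then be written as $x_0+x_1+x_2+\cdots$,
where in $x_m$ the $a_{is}$ have degree $-2m$ and the $b_{is}$ have degree $1-2m$.
The term $x_0$ defines a $\Z$-graded module $\gr V$. We call the lifting \emph{good} if $\gr V$ has no nonzero homogeneous endomorphism of nonzero degree.
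Given a $\Z$-graded dimension vector $\nu$ refining $\alpha$, fix a corresponding decomposition into coordinate subspaces,
and let $L(\nu)\subseteq\Rep(\alpha)$ be the set of modules for which this is a good lifting.

\begin{lem}
\label{l:good}
The variety $L(\nu)$ is smooth and its rational points are Zariski dense.
\end{lem}

\begin{proof}
For $m\ge0$, consider the component of degree $1-2m$ of the defining relations. It involves only $x_0,\dots,x_m$, and it is affine-linear in $x_m$ if $m>0$.
The cokernel of its derivative with respect to $x_m$ is dual to the space of endomorphisms of $\gr V$ of degree $2m-1$, so is zero.
Thus $L(\nu)$ is an iterated bundle of affine spaces, defined over $\Q$, over a smooth open subset of the variety in Lemma~\ref{l:zgraded}.
\end{proof}

The next lemma is a version of Simpson's iterated destabilizing modifications \cite{Simit}.

\begin{lem}
\label{l:lift}
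If $V$ is a simple graded module whose underlying dimension vector $\alpha$ is indivisible, then it has a good lifting.
\end{lem}

\begin{proof}
Choose a real linear form $\phi$ on ungraded vectors with $\phi(\alpha)=0$ and $\phi(\beta)\neq0$ for $0<\beta<\alpha$.
Liftings exist, for example with $V(0)=V^0$ and $V(1)=V^1$.
If $V(j+1)=0$, then $\bigoplus_{l\le j}V(l)$ is a submodule, so the degrees which occur form an interval. Thus
\[
\sum_j j\,\phi(\dimv V(j)),
\]
which is unchanged on shifting all degrees, takes only finitely many values. Choose a lifting for which it is minimal.

If $U$ is a $\Z$-graded submodule of $\gr V$, choose a graded vector space complement, keep its degrees, and lower those of $U$ by $2$.
This gives another lifting, and changes the sum by $-2\phi(\dimv U)$. Thus $\phi(\dimv U)\le0$.
For a homogeneous endomorphism of $\gr V$, the values of $\phi$ on the kernel and image add up to zero, so both vanish.
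Thus the endomorphism is zero or invertible, and if it is invertible it has degree $0$.
\end{proof}

\begin{pro}
\label{p:rational}
If $(*)$ holds, then there are split irreducible additive solutions over $\Q$. The Zariski closure of their image in
$M_n(\C)^k/\!/\GL_n(\C)$ has dimension at least $p$.
\end{pro}

\begin{proof}
Let $\alpha\in\Sigma$ be the vector given by the classes, and write $\alpha=g\beta$ with $\beta$ indivisible.
Then $\beta\in F$, so either $\beta\in\Sigma$, or $\beta=N\delta+\eps_\infty$ with $N\ge2$ and $g\ge2$.

\emph{First suppose that $\beta\in\Sigma$.}
By Theorem~\ref{t:graded} there is $\sigma$ such that $\Rep(\beta^\sigma)$ contains simple modules.
They form a smooth open subset, and by Lemma~\ref{l:lift} it is covered by finitely many sets $G\cdot L(\nu)$,
where $G$ denotes the graded base change group.
By generic smoothness there are $\nu$ and a simple module $V\in L(\nu)$ such that $G\times L(\nu)\to\Rep(\beta^\sigma)$ is smooth at $(1,V)$.
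This means that every $1$-cocycle for $V$ is the sum of a coboundary and a cocycle which satisfies the degree conditions for the lifting.

The same then holds for the direct sum $V^g\in L(g\nu)$, whose cocycles are $g\times g$ matrices of cocycles for $V$.
Thus $G\cdot L(g\nu)$ contains an open neighbourhood $\Omega$ of $V^g$ in $\Rep(g\beta^\sigma)$.
By Lemma~\ref{l:good} the rational points are dense in $\Omega$.

Now $\Omega$ contains a module $X=c_1V\oplus\dots\oplus c_gV$ with non-isomorphic summands.
A proper nonzero graded submodule of $X$ has dimension vector $h\beta^\sigma$ with $0<h<g$, and
\[
e(h\beta^\sigma,(g-h)\beta^\sigma)=-\tfrac12(h\beta,\alpha-h\beta)>0.
\]
By Proposition~\ref{p:grow}(ii), with $D$ empty, $\Omega$ contains simple modules.
If $Y$ is one of them, then $\dim H^1(Y,Y)=1-q(\alpha)=p$, so their graded isomorphism classes depend on $p$ parameters.
A simple module has at most two gradings, so the assertion follows from Theorem~\ref{t:cb}.

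\emph{Second, suppose that $\alpha=M\delta+g\eps_\infty$ with $M\ge2g\ge4$.}
Say $\infty=[1,w]$, and let $v=[1,w-1]$ be the adjacent extending vertex.
We work over $\Q$ with the extended Dynkin quiver $\Delta$ supporting $\delta$. It has three tubes of rank at least two \cite{DR}.
Let $R$ be the direct sum of the regular simple representations in one of them.
It has dimension vector $\delta$, and $\tau^-R\cong R$, where $\tau^-$ is the inverse Auslander-Reiten translate.

By \cite{Rin}, the $\Pi$-module structures on $R$ correspond to homomorphisms $\tau^-R\to R$.
An isomorphism gives a module $W$ which is not nilpotent, so has a composition factor over $\C$ with dimension vector in $\Sigma$.
This vector must be $\delta$, so $W$ is simple over $\C$. The maps $b_{is}$ for $W$ send each regular simple summand into a different one.
Let $W'$ be constructed in the same way from another tube.

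For general $c=(c_1,\dots,c_M)$, consider the direct sum of the non-isomorphic simple modules
\[
c_1W,\ \dots,\ c_gW, \qquad c_{g+1}W',\ \dots,\ c_MW'.
\]
Its vector space at $v$ is $\Q^g\oplus\Q^{M-g}$. Choose subspaces $E\subset\Q^g$ of dimension $1$ and $E'\subset\Q^{M-g}$ of dimension $g-1$, and surjections
\[
\Q^g/E\to E', \qquad \Q^{M-g}/E'\to E.
\]
They define an $M\times M$ matrix $y$ with image $E\oplus E'$ and $y^2=0$.
These matrices are the rational points of an irreducible variety of dimension $g(M-g)$, stable under scaling, and they are dense in it.
For general $y$, all entries of the two off-diagonal blocks are nonzero.

Put the space $E\oplus E'$ at the vertex $\infty$, with $a_{1w}$ the inclusion and $b_{1w}$ given by $y$.
All relations hold except the one at $v$, where the error is $y$.
For fixed $a_{is}$ the relations on $\Delta$ are linear in the $b_{is}$, and on the blocks between the two tubes
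the cokernel of this linear map is dual to the space of homomorphisms between the tubes, which is zero.
Thus we can remove the error by adding to the $b_{is}$ blocks of this type, depending linearly on $y$.
We obtain a module of dimension vector $\alpha$ with the $a_{is}$ injective, and with the $b_{is}$ surjective for general $y$.
It gives an additive solution $B_i(c,y)$.

This solution is split, with the $V_j$ given by the isotypic components of the representation of $\Delta$.
Namely, (1) holds since just one regular simple in each tube is nonzero at $v$, (2) holds by construction,
and (3) holds since there are no nonzero maps between distinct regular simples.

Finally, we have
\[
B_1(c,y)^w=a_{11}\cdots a_{1,w-1}\,y\,b_{1,w-1}\cdots b_{11}=\tilde y+(\text{terms of higher degree in $y$}),
\]
where the $(l,j)$ block of $\tilde y$ is $y_{lj}$ times a nonzero map, independent of $y$, from the $j$th summand to the $l$th.
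The invariant subspaces for the $B_i(c,0)$ are sums of these summands, so for general $(c,y)$ the tuple
\[
(B_1(c,0),\dots,B_k(c,0),\tilde y)
\]
is irreducible. It is the value at $z=0$ of the tuple formed by the $B_i(c,zy)$ and $z^{-1}B_1(c,zy)^w$.
Thus the $B_i(c,y)$ are irreducible for general $(c,y)$.

Moreover, the conjugacy class of the displayed tuple determines $(c,y)$, up to finitely many choices and conjugation of $y$ by a diagonal matrix.
Thus among the traces of words in this tuple there are
\[
M+g(M-g)-(M-1)=1-q(\alpha)=p
\]
which are algebraically independent. They are the terms of lowest degree in $y$ of traces of words in the $B_i(c,y)$,
so the latter are algebraically independent as well.
\end{proof}

\section{Integer solutions}

\begin{thm}
\label{t:main}
Let $C_1,\dots,C_k$ be unipotent conjugacy classes in $\GL_n(\C)$, with $n\ge2$. The following are equivalent.
\begin{itemize}
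\item[(i)] There is an irreducible solution to $A_1\cdots A_k=1$ with $A_i\in C_i$.
\item[(ii)] Condition $(*)$ holds.
\item[(iii)] There are $A_i(t)\in\SL_n(\Z[t])$ with $A_i(0)=1$ which form an irreducible solution with $A_i(t)\in C_i$ for every nonzero integer $t$.
\item[(iv)] There is an irreducible solution with $A_i\in C_i\cap\SL_n(\Z)$.
\end{itemize}
When these hold, the Zariski closure of the set of solutions as in \textup{(iv)}, in the $2p$-dimensional variety of
irreducible solutions up to conjugacy, has dimension at least $p$.
\end{thm}

\begin{proof}
If (i) holds, then \cite[Theorem 1.1]{CBH}, with all eigenvalues equal to $1$, says that the vector $\alpha$ given by the classes
is a positive root, with $1-q(\alpha)>\sum_j(1-q(\beta_j))$ for every non-trivial decomposition of $\alpha$ as a sum of positive roots $\beta_j$.
By \cite[Theorem 1.2]{CBmm} this is the condition for $\alpha$ to be the dimension vector of a simple $\Pi$-module.
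Since $n\ge2$, it means that $\alpha\in\Sigma$, which is (ii).
Propositions~\ref{p:rational} and~\ref{p:integrate} show that (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i).

For the last statement, by Proposition~\ref{p:rational} there are homogeneous invariant polynomials $f_1,\dots,f_p$ on $M_n(\C)^k$
which are algebraically independent on the set of split irreducible additive solutions over $\Q$.
Suppose that $\Phi$ is a nonzero polynomial such that $\Phi(f_1,\dots,f_p)$ vanishes at $(A_1-1,\dots,A_k-1)$ for all solutions as in (iv).
Then it vanishes identically on each family
\[
A_i(t)-1=dtB_i+\cdots
\]
given by Proposition~\ref{p:integrate}. Let $\Phi_0$ be the part of $\Phi$ of lowest weight, where the $j$th variable has weight $\deg f_j$.
Taking the coefficient of the corresponding power of $t$, we find that $\Phi_0(f_1,\dots,f_p)$ vanishes at every such $(B_i)$, a contradiction.
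Thus the functions $f_j(A_1-1,\dots,A_k-1)$ are algebraically independent on the set of integer solutions.
\end{proof}

\end{document}
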